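\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ra}{\rightarrow}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}

\title[Chern classes and Lagrangian planes]{The second Chern class and
Lagrangian planes on generalized Kummer fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction} \label{sect:intro}

Let $X$ be an irreducible holomorphic symplectic manifold, i.e., a
simply-connected compact K\"ahler manifold whose holomorphic two-forms are
the multiples of one symplectic form. Write $\left(,\right)$ for the
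primitive integral Beauville--Bogomolov form on $\rH^2(X,\bZ)$. It is
nondegenerate, so it identifies a class $\ell \in \rH_2(X,\bZ)$ with the
element of $\rH^2(X,\bQ)$ satisfying
$$\left(\ell,D\right)=\ell \cdot D, \quad D \in \rH^2(X,\bQ).$$
In particular, $\ell$ has a square $\left(\ell,\ell\right) \in \bQ$.

Suppose that $\dim(X)=2n$ and $\ell$ is the class of a line in a Lagrangian
submanifold $P\simeq \bP^n$ of $X$. As part of their program for describing
ample cones, Hassett and Tschinkel \cite{HTrays} predicted that
$\left(\ell,\ell\right)$ depends only on the deformation type of $X$.
The known cases include:
\begin{enumerate}
\item For deformations of Hilbert schemes of $n$ points on a K3 surface,
$\left(\ell,\ell\right)=-(n+3)/2$; see \cite{HTmoving,HHT,BJ} for $n=2,3,4$
and \cite{Bakker} for all $n$.
\item For deformations of the generalized Kummer variety $K_n(A)$ of an
abelian surface $A$, $\left(\ell,\ell\right)=-(n+1)/2$; see \cite{HT} for
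$n=2$ and \cite{Nanni} for all $n$.
\end{enumerate}
We give a short proof of the main theorem of \cite{HT}:

\begin{theo}[Hassett--Tschinkel] \label{theo:main}
Let $X$ be an irreducible holomorphic symplectic manifold deformation
equivalent to $K_2(A)$, and let $P\subset X$ be a Lagrangian plane.
The class $\ell$ of a line in $P$ satisfies
$$\left(\ell,\ell\right)=-3/2.$$
\end{theo}
We do not assume that $X$ is projective, or that $\ell$ is primitive or
extremal.

The original proof solves for the class $[P]\in \rH^4(X,\bZ)$. It constructs
$81$ surfaces in $X$, computes the lattice they span, and determines
$\left(\ell,\ell\right)$ from bounds and congruences in the dual lattice.
Nanni's proof \cite{Nanni}, modeled on Bakker's, uses wall-crossing for
Bridgeland stability conditions and the description of the Mori cone.

Our argument has two steps. Let $\theta\in \rH^4(X,\bQ)$ be the class dual
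to the Beauville--Bogomolov form. First, $c_2(X)-2\theta$ is a primitive
$(2,2)$-class of square zero, so it vanishes. Second, $c_2(X)$ and $\theta$
have degrees $-3$ and $\left(\ell,\ell\right)$ on $P$. The only facts
specific to $K_2(A)$ that enter are four classical numerical invariants,
all of which are also taken as known in \cite{HT}.

Both steps have precedents. The relation between $c_2(X)$ and $\theta$ is
known: see Kapfer and Menet \cite{KM}, who build on \cite{HT}, and Beckmann
and Song \cite[\S 2]{BS}. We prove it directly, using the Hodge--Riemann
relations in the manner of Guan \cite[Lemma~3]{Guan}
(cf.~\cite[Prop.~2.3]{BS}). Chern classes are restricted to $P$ in
\cite{HTmoving,HT,HHT,BJ}, as a source of equations for $[P]$. Closest to
our second step is Song's formula \cite[Thm.~2.2.4]{Song} for the projection
of $[P]$ to the subalgebra generated by $\rH^2(X)$, which we know from the
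account in \cite[\S 4.2]{Ob}. We claim no priority for these ingredients.
Our point is that together they give the theorem, with no need to determine
$[P]$, to deform the pair $(X,P)$, or to use integrality.

\section{Analysis of the second Chern class} \label{sect:chern}

Let $X$ be deformation equivalent to $K_2(A)$. We recall its basic
invariants: For every $D\in \rH^2(X,\bC)$,
\begin{equation} \label{eqn:fujiki}
D^4=9\left(D,D\right)^2, \qquad c_2(X)\cdot D^2=54\left(D,D\right),
\end{equation}
and
\begin{equation} \label{eqn:numbers}
b_2(X)=7, \qquad c_2(X)^2=756.
\end{equation}
Relations of the shape (\ref{eqn:fujiki}), with deformation-invariant
constants, hold by \cite{Fujiki,Huy}. The constants are read off from the
Riemann--Roch formula for line bundles on $K_2(A)$ \cite[Lemma~5.2]{Nieper},
$$\frac{L^4}{24}+\frac{c_2\cdot L^2}{24}+3=\chi(L)
=3\binom{\left(L,L\right)/2+2}{2}.$$
The Betti number is computed in \cite{Beauville}. The Chern number follows
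from $3=\chi(\cO_X)=(3c_2^2-c_4)/720$ and the value $c_4=108$ of the
topological Euler characteristic \cite[Cor.~2.4.13]{Gott}.

We also use the Hodge--Riemann relations \cite[Thm.~6.32]{Voisin}, in the
following form: If $z\neq 0$ is a real class of type $(2,2)$ on a compact
K\"ahler fourfold, and $z\kappa=0$ in $\rH^6$ for a K\"ahler class $\kappa$,
then $z^2>0$.

The form dual to $\left(,\right)$ is an element of $\Sym^2(\rH^2(X,\bQ))$;
let $\theta \in \rH^4(X,\bQ)$ denote its image under cup product.
Since $\left(,\right)$ makes $\rH^{2,0}$ dual to $\rH^{0,2}$ and
$\rH^{1,1}$ dual to itself, with all other pairings zero, $\theta$ has
type $(2,2)$. Fix a basis $x_1,\ldots,x_7$ of $\rH^2(X,\bC)$ with
$\left(x_i,x_j\right)=\delta_{ij}$. Then
\begin{equation} \label{eqn:theta}
\theta=\sum_{i=1}^7 x_i^2, \qquad
\left(D,D\right)=\sum_{i=1}^7\left(D,x_i\right)^2
\quad \text{for } D\in \rH^2(X,\bC).
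\end{equation}

\begin{prop} \label{prop:chern}
We have $c_2(X)=2\theta$ in $\rH^4(X,\bQ)$.
\end{prop}
\begin{proof}
Apply the first formula in (\ref{eqn:fujiki}) to $D+tx_i$ and compare
coefficients of $t^2$:
$$x_i^2\cdot D^2=3\left(D,D\right)+6\left(D,x_i\right)^2.$$
Summing over $i$ gives
$$\theta\cdot D^2=(3\cdot 7+6)\left(D,D\right)=27\left(D,D\right).$$
Thus the rational $(2,2)$-class $z=c_2(X)-2\theta$ satisfies
$z\cdot D^2=0$ for every $D$. Polarizing, we get $z\cdot D\cdot D'=0$ for
all $D,D' \in \rH^2(X,\bC)$. By Poincar\'e duality, $z\kappa=0$ for any
K\"ahler class $\kappa$. Moreover $z\cdot \theta=\sum_i z\cdot x_i^2=0$, so
$$z^2=z\cdot c_2(X)=c_2(X)^2-2\sum_{i=1}^7 c_2(X)\cdot x_i^2
=756-2\cdot 7\cdot 54=0.$$
The Hodge--Riemann relations force $z=0$.
\end{proof}

\section{Computing $\left(\ell,\ell\right)$} \label{sect:line}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
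Let $h\in \rH^2(P,\bZ)$ be the hyperplane class. Every
$D\in \rH^2(X,\bC)$ restricts to a multiple of $h$, and evaluating on a
line shows that $D|_P=\left(\ell,D\right)h$. By (\ref{eqn:theta}),
$$\theta\cdot [P]=\sum_{i=1}^7\left(\ell,x_i\right)^2
=\left(\ell,\ell\right).$$
Since $P$ is Lagrangian, the symplectic form identifies its normal bundle
with $\Omega^1_P$. The exact sequence
$$0\ra T_P \ra T_X|_P \ra \Omega^1_P \ra 0$$
gives $c(T_X|_P)=(1+h)^3(1-h)^3=1-3h^2$. Proposition~\ref{prop:chern} now
yields
\[
-3=c_2(X)\cdot [P]=2\,\theta\cdot [P]=2\left(\ell,\ell\right). \qedhere
\]
\end{proof}

\begin{rema}
Hassett and Tschinkel show that $[P]$ has a nonzero component in the
$80$-dimensional orthogonal complement of $\Sym^2(\rH^2(X))$ in $\rH^4(X)$,
and they describe it in terms of affine planes in $A[3]$. By
Proposition~\ref{prop:chern}, neither $\theta$ nor $c_2(X)$ detects this
component. This is why we may ignore it, and also why our argument does
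not recover their finer description of $[P]$.
\end{rema}

\section{Further remarks on other deformation types}

Nothing in this section is needed for Theorem~\ref{theo:main}.
Let $X$ be any irreducible holomorphic symplectic manifold of dimension
$2n\ge 4$, with $\theta$ defined as before, and let $P\simeq \bP^n$ be a
Lagrangian submanifold. The computations of Section~\ref{sect:line} give
$$\theta|_P=\left(\ell,\ell\right)h^2, \qquad
c(T_X|_P)=(1-h^2)^{n+1}.$$
Hence any relation $c_2(X)=a\theta$ implies
$$\left(\ell,\ell\right)=-(n+1)/a.$$
Beckmann and Song \cite[\S\S 2, 4]{BS} show that such a relation holds for
exactly five of the known deformation types. Their formulas for the Fujiki
constants of $c_2(X)$ and $\theta$ determine $a$, and we obtain:
$$\begin{array}{c|ccccc}
 & K_2(A) & \mathrm{K3}^{[2]} & \mathrm{K3}^{[3]}
 & \mathrm{OG}_6 & \mathrm{OG}_{10} \\
\hline
n & 2 & 2 & 3 & 3 & 5 \\
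a & 2 & 6/5 & 4/3 & 2 & 3/2 \\
\left(\ell,\ell\right) & -3/2 & -5/2 & -3 & -2 & -4
\end{array}
$$
The entries for Hilbert schemes recover the values found in
\cite{HTmoving,HHT}. Those for O'Grady's manifolds agree with Song's
conjectural formula \cite[Conj.~2.2.12]{Song}, stated in \cite[\S 1]{Ob}.
For $K_n(A)$ with $n\ge 3$ the classes $c_2$ and $\theta$ are linearly
independent, so the argument does not replace \cite{Nanni} in those
dimensions.

\end{document}
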